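\documentclass[reqno,a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\title{A Short Proof of the Local Singularity Theorem\\ for the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzano and Di Matteo showed that every singular point of a Ricci flow is of Type~I or Type~II, and that the Ricci tensor detects the same singular set with the same dichotomy. We give a short proof which applies to arbitrary, possibly incomplete, flows. It consists of differentiating a weighted curvature norm in time at its maximum, and uses no compactness theorem, noncollapsing or integral estimate. We then consider a stricter reading of the definition of Type~I points, under which the dichotomy is true for complete flows and false for incomplete ones. We end with an application to flows with bounded scalar curvature.
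\end{abstract}

\section{Introduction}

\subsection{The Local Singularity Theorem}

Let $(M^n,g(t))$, $n\geq2$, be a smooth solution of $\partial_tg=-2\Ric$ on $[0,T)$, with $T<\infty$. If $M$ is closed and $T$ is maximal, then the Riemann tensor is unbounded, and by Sesum \cite{ses} so is the Ricci tensor. Wang \cite{wan} showed that the latter grows at least at the Type~I rate $(T-t)^{-1}$. These statements do not say where the curvature is large. Building on the Type~I case treated in \cite{emt}, Buzano and Di Matteo \cite{bd1} localised them by means of the following notions.

\begin{definition}[Curvature Scales and Singular Sets]\label{def.main}
Let $A$ stand for $\Rm$ or $\Ric$, and put $a=1$ or $a=\sqrt n(n-1)$, respectively.
\begin{enumerate}[i)]
\item A point $p$ belongs to $\Sigma^A$ if $\abs A$ is unbounded on $U\times[0,T)$ for every neighbourhood $U$ of $p$.
\item With $\cP(p,t,r):=B_{g(t)}(p,r)\times\big((t-r^2,t+r^2)\cap[0,T)\big)$, we set
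\begin{align*}
r_A(p,t)&:=\sup\{r>0\mid\abs A<ar^{-2}\text{ on }\cP(p,t,r)\},\\
\Lambda^A(p)&:=\limsup_{t\nearrow T}\,(T-t)\,r_A^{-2}(p,t).
\end{align*}
\item The \emph{Type~I} and \emph{Type~II} sets are $\Sigma_I^A:=\{0<\Lambda^A<\infty\}$ and $\Sigma^A_{II}:=\{\Lambda^A=\infty\}$.
\end{enumerate}
The superscript is dropped from these sets when $A=\Rm$.
\end{definition}

Part iii) is the form of the definition given in \cite[Theorem 1.4]{bd1} and adopted in the sequel \cite{bd2}. We discuss the form given in \cite[Definition 1.1]{bd1} in the next subsection. The central result of \cite{bd1}, namely Theorems 1.2 and 1.9 together with the decomposition of the Ricci singular set, can now be stated as follows.

\begin{theorem}[Local Singularity Theorem]\label{thm.main}
For every Ricci flow on $[0,T)$, $T<\infty$, we have
\begin{equation*}
\Sigma_I\cup\Sigma_{II}=\Sigma=\Sigma^{\Ric}=\Sigma_I^{\Ric}\cup\Sigma_{II}^{\Ric}.
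\end{equation*}
At each $p\in\Sigma$, both $r_{\Rm}(p,t)$ and $r_{\Ric}(p,t)$ are less than $\sqrt{T-t}$ for all $t\in[0,T)$.
\end{theorem}

In \cite{bd1} it is assumed that
\begin{equation}\label{eq.bdd}
\sup_{M\times[0,t]}\abs{\Rm}<\infty\quad\text{for every }t<T,
\end{equation}
and, for the middle identity, that the flow is complete and $g(0)$ has positive injectivity radius. We need none of these hypotheses.

The outer identities take a few lines, and the difficulty lies in $\Sigma\subseteq\Sigma^{\Ric}$. The proof of this inclusion in \cite{bd1} combines point-picking, Perelman's noncollapsing theorem, a compactness theorem for flows, a volume comparison between time slices and Bishop--Gromov rigidity. The inclusion can also be read off from the local estimate of Kotschwar, Munteanu and Wang \cite{kmw}. That estimate is proved by $L^p$ energy estimates followed by an iteration from $L^p$ to $L^\infty$; see Hsu \cite{hsu} for another proof.

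Our argument is pointwise. Suppose that $\abs{\Ric}\leq K$, and let $Q$ be the value of $\abs{\Rm}$ at a maximum of $e^{-CKt}\phi^2\abs{\Rm}$, where $\phi$ is a Lipschitz cut-off. On the scale $Q^{-1/2}$ the Ricci tensor solves a linear system with bounded coefficients, so $\abs{\nabla^2\Ric}\lesssim KQ$. The first variation of curvature then gives $\partial_t\abs{\Rm}\lesssim KQ$, which contradicts maximality if $C$ is large.

The closest precedent is the global bound for $\abs{\Rm}$ by an exponential of $\int\sup\abs{\Ric}\,dt$, obtained through compactness arguments by Wang \cite{wan} and Chen--Wang \cite{cw}. Treating the equation for $\Ric$ as a linear system in exponential coordinates is also a known device, see \cite{cw} and \cite[Lemma 6.1]{bz}. Our contribution is to apply it to $\nabla^2\Ric$ at a weighted space-time maximum.

\subsection{The Radius in the Definition of Type I Points}

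Definition 1.1 of \cite{bd1} is phrased in terms of the quantities
\begin{equation*}
L^A(p,r):=\limsup_{t\nearrow T}\,(T-t)\sup_{\cP(p,t,r\sqrt{T-t})}\abs A,
\end{equation*}
which are nondecreasing in $r$. By the definition of $r_A$,
\begin{equation*}
L^A(p,r)<ar^{-2}\ \Longrightarrow\ \Lambda^A(p)\leq r^{-2},\qquad\quad
\Lambda^A(p)<r^{-2}\ \Longrightarrow\ L^A(p,r)\leq ar^{-2}.
\end{equation*}
Hence $p\in\Sigma_{II}^A$ if and only if $L^A(p,r)=\infty$ for all $r$. Likewise, $p\in\Sigma_I^A$ if and only if $L^A(p,r)<\infty$ for some $r$ and $L^A(p,r')>0$ for some $r'$.

This is what the proof of \cite[Theorem 1.4]{bd1} establishes: it chooses different radii for the two bounds. Read literally, however, \cite[Definition 1.1]{bd1} asks for $r=r'$. The next result settles this reading as well.

\begin{theorem}[The Dichotomy with a Single Radius]\label{thm.radius}
\leavevmode
\begin{enumerate}[i)]
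\item If the flow is complete and satisfies \eqref{eq.bdd}, then $L^{\Ric}(p,r)>0$ for all $p\in\Sigma$ and $r>0$. Since $\abs{\Ric}\leq C(n)\abs{\Rm}$, Theorem \ref{thm.main} therefore remains true for such flows if Type~I is taken to mean $0<L^A(p,r)<\infty$ for some $r$.
\item There is an incomplete flow on the disc satisfying \eqref{eq.bdd}, with a point $p\in\Sigma$ at which $L^{\Rm}(p,r)=0$ for $r<1$ and $L^{\Rm}(p,r)=\infty$ for $r\geq1$.
\end{enumerate}
\end{theorem}

Thus two radii must be allowed in the generality of \cite[Theorem 1.2]{bd1}, and Part i) needs some global input. For the Riemann tensor, Part i) also follows from \cite[Theorem 1.1]{bd2}, whose proof rests on Bamler's compactness and structure theory for singular limits \cite{bam2}. We use only entropy and heat kernel estimates on smooth flows.

\subsection{An Application to Bounded Scalar Curvature Ricci Flows}

For $\delta\in(0,1)$ and $t_1<T$, the set $G_\delta$ of \emph{well behaved points} in \cite{bd1} consists of those $q$ with $\abs{\Ric}(q,t)>\delta\sqrt n(n-1)\,r_{\Ric}^{-2}(q,t)$ for all $t\in[t_1,T)$. Theorem 1.13 of \cite{bd1} bounds the local volume of $\Sigma\cap G_\delta$ by a multiple of $(T-t)^{d/2}$, for any $d<8$. In fact this volume vanishes.

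\begin{corollary}[The Well-Behaved Singular Set is Null]\label{cor.scalar}
If $M$ is closed and the scalar curvature is bounded on $M\times[0,T)$, then $\mu_{g(t)}(\Sigma\cap G_\delta)=0$ for all $t\in[0,T)$.
\end{corollary}

The short Sections \ref{sec.point} and \ref{sec.ricci} contain the entire proof of Theorem \ref{thm.main}. Theorem \ref{thm.radius} is proved in Section \ref{sec.radius} and Corollary \ref{cor.scalar} in Section \ref{sec.scalar}. We do not revisit the other results of \cite{bd1}.

\section{Decomposition of the Singular Sets}\label{sec.point}

The following two observations are taken from the proofs of Corollary 2.4 and Theorem 1.4 in \cite{bd1}. Nothing else about the curvature scales is needed.

\begin{lemma}\label{lem.dich}
If $p\in\Sigma^A$, then $r_A(p,t)<\sqrt{T-t}$ for all $t$. If $p\notin\Sigma^A$, then $\inf_tr_A(p,t)>0$. In particular, $\Sigma^A=\{\Lambda^A>0\}=\Sigma^A_I\cup\Sigma^A_{II}$.
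\end{lemma}

\begin{proof}
If $r_A(p,t)\geq\sqrt{T-t}$ for some $t$, then $\abs A$ is bounded on $B_{g(t)}(p,\sqrt{T-t})\times[t,T)$. On a compact neighbourhood of $p$ it is also bounded up to time $t$, so $p\notin\Sigma^A$.

If $p\notin\Sigma^A$, there are a ball $B=B_{g(0)}(p,\rho)$ and a constant $K$ with $\abs A,\abs{\Ric}\leq K$ on $B\times[0,T)$. Then $g(t)\geq e^{-2KT}g(0)$ on $B$, so $B_{g(t)}(p,e^{-KT}\rho)\subseteq B$ for every $t$. This bounds $r_A(p,t)$ from below.
\end{proof}

\section{Singular Points are Ricci Singular Points}\label{sec.ricci}

We first show that the rate of change of the curvature is linear in the Ricci bound.

\begin{lemma}[Rate of Change of the Curvature]\label{lem.rate}
There is $C_1=C_1(n)>0$ with the following property. Suppose that $B_{g(t)}(x,r)$ is relatively compact, that $r^2\leq t$, and that
\begin{equation*}
\abs{\Rm}\leq4r^{-2}\quad\text{and}\quad\abs{\Ric}\leq K\qquad\text{on }B_{g(t)}(x,r)\times[t-r^2,t].
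\end{equation*}
If $\Rm(x,t)\neq0$, then $\partial_t\abs{\Rm}(x,t)\leq C_1Kr^{-2}$.
\end{lemma}

\begin{proof}
The statement is scale invariant, so let $r=1$. Shi's local estimates \cite{shi} give $\abs{\nabla^k\Rm}\leq C(n,k)$ on $B_{g(t)}(x,\frac12)\times[t-\frac12,t]$. By the curvature bound, the $g(t)$-exponential map at $x$ is a local diffeomorphism on a ball of radius $c(n)$, and we pull the flow back to this ball. (Injectivity is not needed.) In these coordinates, $g(t)$ is uniformly equivalent to the Euclidean metric and its derivatives of each order are bounded by dimensional constants \cite[Section 4]{ham}. Integrating in time, the same holds for $g(s)$ with $s\in[t-\frac12,t]$.

We regard
\begin{equation*}
\partial_t\Ric=\Delta\Ric+\Rm*\Ric
\end{equation*}
as a linear homogeneous system for the components of $\Ric$. Its principal part is the scalar operator $\partial_t-g^{ij}\partial_i\partial_j$, and its coefficients are bounded in $C^1$ in terms of $n$. The interior Schauder estimate \cite{lsu} bounds two spatial derivatives of a solution by its supremum, so $\abs{\nabla^2\Ric}(x,t)\leq C(n)K$.

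Finally, the first variation of $\Rm$ in the direction $-2\Ric$ is a linear combination of terms $\nabla^2\Ric$ and $\Rm*\Ric$. Therefore, at $(x,t)$,
\begin{equation*}
\partial_t\abs{\Rm}\leq C(n)\big(\abs{\nabla^2\Ric}+\abs{\Ric}\abs{\Rm}\big)\leq C_1K.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}[Local Curvature Estimate]\label{prop.local}
Let $B=B_{g(0)}(p,\rho)$ be relatively compact, and let $\abs{\Ric}\leq K$ on $B\times[0,T)$ for some $K>0$. Then $\abs{\Rm}$ is bounded on $B_{g(0)}(p,\rho/2)\times[0,T)$.
\end{proposition}

\begin{proof}
Since $g(t)\geq e^{-2KT}g(0)$ on $B$, the compactly supported function
\begin{equation*}
\phi:=e^{-KT}\big(\rho-d_{g(0)}(p,\cdot)\big)_+
\end{equation*}
is $1$-Lipschitz with respect to every $g(t)$. Let $m$ be the maximum of $\abs{\Rm}$ on $\overline B\times[0,T/2]$. It suffices to prove that
\begin{equation}\label{eq.F}
F:=e^{-2C_1Kt}\phi^2\abs{\Rm}\leq\max\{4,\ \rho^2m,\ 2\rho^2/T\}\quad\text{on }M\times[0,T).
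\end{equation}
Suppose that this fails on $M\times[0,T']$ for some $T'<T$. Let $(x,t)$ be a maximum of $F$ on that set, and put $Q:=\abs{\Rm}(x,t)$ and $r:=Q^{-1/2}$. Then $Q\phi(x)^2>4$, $Q>m$ and $Q>2/T$, whence $r<\phi(x)/2$ and $r^2<T/2<t$.

On $B_{g(t)}(x,r)$ we have $\phi\geq\phi(x)/2$. So this ball lies in $B$, and maximality gives
\begin{equation*}
\abs{\Rm}\leq4Q=4r^{-2}\quad\text{on }B_{g(t)}(x,r)\times[0,t].
\end{equation*}
By Lemma \ref{lem.rate}, $\partial_t\abs{\Rm}(x,t)\leq C_1KQ$. But maximality also gives $\partial_tF(x,t)\geq0$, that is, $\partial_t\abs{\Rm}(x,t)\geq2C_1KQ$. This is a contradiction.
\end{proof}

The bound \eqref{eq.F} involves the curvature on $[0,T/2]$, whereas that of \cite{kmw} involves only the initial curvature. This makes no difference for the singular set.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Clearly $\Sigma^{\Ric}\subseteq\Sigma$. If $p\notin\Sigma^{\Ric}$, then Proposition \ref{prop.local} applies for small $\rho$, so $p\notin\Sigma$. The remaining assertions are Lemma \ref{lem.dich}.
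\end{proof}

\section{The Dichotomy with a Single Radius}\label{sec.radius}

\subsection{Complete Flows}

In this subsection the flow is complete and satisfies \eqref{eq.bdd}. We prove Part i) of Theorem \ref{thm.radius} in two stages. The first repeats the argument above with a shrinking cut-off.

\begin{lemma}\label{lem.small}
If $L^{\Ric}(p,r_0)=0$ for some $r_0>0$, then for some $\rho>0$
\begin{equation}\label{eq.flat}
\lim_{t\nearrow T}\,(T-t)\sup_{B_{g(t)}(p,\rho\sqrt{T-t})}\abs{\Rm}(\cdot,t)=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=T-t$ and $\rho=\min\{r_0,1\}/4$. Given $0<\e<\min\{\frac14,\frac1{4C_1}\}$, choose $t_\e$ such that $\abs{\Ric}\leq\e/\sigma$ on $\cP(p,t,4\rho\sqrt\sigma)$ for $t\geq t_\e$. Set $\phi:=(2\rho\sqrt\sigma-d_{g(t)}(p,\cdot))_+$. This is locally Lipschitz in $t$, and where it is positive we have, for almost every $t\geq t_\e$,
\begin{equation*}
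\partial_t\phi\leq-\frac{\rho}{\sqrt\sigma}+\frac{2\e\rho}{\sqrt\sigma}\leq-\frac{\phi}{4\sigma}.
\end{equation*}
So $\psi:=\sigma^{-1/4}\phi$ is nonincreasing in $t$.

Let $(x,t)$ maximise $F:=\sigma^{1/4}\psi^2\abs{\Rm}$ on $M\times[t_\e,T']$, where $T'<T$. If $t\leq(t_\e+T)/2$ or $F(x,t)=0$, then $F\leq C_\e$ with $C_\e$ independent of $T'$. Otherwise put $Q:=\abs{\Rm}(x,t)$ and $r:=\min\{\phi(x,t)/2,Q^{-1/2}\}$, so that $r^2\leq\sigma\leq t-t_\e$. Maximality and the monotonicity of $\psi$ give
\begin{equation*}
\abs{\Rm}\leq4Q\ \text{ on }B_{g(t)}(x,r)\times[t-r^2,t]\qquad\text{and}\qquad\partial_t\abs{\Rm}(x,t)\geq\frac{Q}{4\sigma}.
\end{equation*}
Lemma \ref{lem.rate} with $K=\e/\sigma$ yields $Qr^2\leq4C_1\e<1$. Hence $r=\phi(x,t)/2$ and $F(x,t)\leq16C_1\e\,(T-T')^{-1/4}$.

In both cases, at time $T'$ we have $\phi^2\abs{\Rm}\leq\max\{C_\e(T-T')^{1/4},16C_1\e\}$. Let $T'\nearrow T$ and then $\e\searrow0$.
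\end{proof}

For the second stage, write the conjugate heat kernel based at $(p,t)$, evaluated at time $t-\tau$, as $u=(4\pi\tau)^{-n/2}e^{-f}$. Let $d\nu=u\,d\mu$, a probability measure, and set
\begin{equation*}
\cW_t(\tau):=\int\big(\tau(\abs{\nabla f}^2+\Sc)+f-n\big)\,d\nu,\qquad\cN_t(\tau):=\int f\,d\nu-\frac n2.
\end{equation*}
We use the following facts. See \cite{cty} and \cite[Appendix A]{bam3} for their validity in the noncompact case, and for the decay that justifies integrating by parts.
\begin{enumerate}[(E1)]
\item We have $\cW_t\leq0$, $\ \cN_t(\tau)=\frac1\tau\int_0^\tau\cW_t$ and $\cW_t'=-2\tau\int\abs{\Ric+\nabla^2f-\frac g{2\tau}}^2d\nu$ \cite{per,hn}.
\item We have $f(p,t-\tau)\leq\frac1{2\sqrt\tau}\int_0^\tau\sqrt s\,\Sc(p,t-s)\,ds$ \cite[Section 9]{per}.
\item We have $f\geq\cN_t(\tau)-C$, where $C$ depends on $n$, $T$ and $\inf\Sc$. If $\Sc(\cdot,t)\leq r^{-2}$ on $B_{g(t)}(p,r)$ and $r^2\leq t$, this ball has volume at least $c(n)e^{\cN_t(r^2)}r^n$ \cite[Theorems 7.1 and 6.1]{bam1}.
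\item If $h\in L^1(\nu)$ is locally Lipschitz, then $\int\abs{h-\int h\,d\nu}\,d\nu\leq\sqrt{\pi\tau}\int\abs{\nabla h}\,d\nu$ \cite[Theorem 11.1]{bam1}.
\item There is $\e_n>0$ such that $\cN_t(\tau)\geq-\e_n$ implies $r_{\Rm}(p,t)\geq\e_n\sqrt\tau$ \cite[Theorem 10.2]{bam1}. (The bound on the forward half of the cylinder also follows from that on the backward half, by (E3) and pseudolocality \cite{lu}.)
\end{enumerate}

\begin{proposition}\label{prop.reg}
If \eqref{eq.flat} holds for some $\rho>0$, then $p\notin\Sigma$.
\end{proposition}

The geometric idea is that a Ricci-flat shrinker is a cone, and a cone which is smooth at its vertex is Euclidean. We express this through integral identities of the kind used for almost self-similar points in \cite{bam2}, without constructing a global limit.

\begin{proof}
Assume that $p\in\Sigma$. By (E2),
\begin{equation}\label{eq.fp}
f(p,t-\tau)\leq\sup_{s\in[t-\tau,T)}(T-s)\abs{\Sc(p,s)}.
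\end{equation}
By \eqref{eq.flat}, the right-hand side is bounded, and it tends to zero as $t-\tau\to T$.

\emph{Step 1: The entropy is bounded below.} Let $t\geq3T/4$, and work at time $s=T/4$ with constants independent of $t$. The curvature is bounded on $M\times[0,T/2]$, so the Li--Yau inequality for the conjugate heat equation \cite{cty} gives
\begin{equation*}
C^{-1}u(y,s+T/8)\leq u(z,s)\leq Cu(y,s-T/8)\quad\text{if }d(y,z)\leq1.
\end{equation*}
The first inequality and \eqref{eq.fp} give $\nu(B(p,1))\geq C^{-1}$. Then (E4) with $h=d(p,\cdot)$ gives $\int d(p,\cdot)\,d\nu\leq C$. Integrating the second inequality in $y$ and using Bishop--Gromov, we find
\begin{equation*}
u(z,s)\leq C/\mu(B(z,1))\leq Ce^{Cd(p,z)}.
\end{equation*}
Thus $\cN_t(t-s)\geq-C$. By (E1), there is $Y$ such that $\cN_t(\tau)\geq\cW_t(\tau)\geq-Y$ for $\tau\leq T/4$.

\emph{Step 2: Choice of scales.} Take $t_i\nearrow T$ and put $\lambda_i=T-t_i$. After passing to a subsequence, $\cW_{t_i}(k\lambda_i)$ converges for every $k\in\mathbb N$. These limits are nonincreasing in $k$ and tend to some $c\geq-Y$. By (E5) and Lemma \ref{lem.dich}, $c\leq-\e_n$. Let $k_i\to\infty$ so slowly that
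\begin{equation*}
\cW_{t_i}(k_i^2\lambda_i)\to c,\qquad k_i^2\lambda_i\to0,\qquad k_i\lambda_i\Sc(p,t_i)\to0,
\end{equation*}
and set $g_i(s):=(k_i\lambda_i)^{-1}g(t_i+k_i\lambda_is)$. We denote by $u_i,f_i,\nu_i,\cW_i$ the quantities based at $(p,0)$ in these flows.

By monotonicity, $\cW_i(\tau)\to c$ for each $\tau>0$. Since $(\partial_t-\Delta)\Sc=2\abs{\Ric}^2$, and $\Sc$ is bounded below on the original flow, for each $b>0$ we have
\begin{equation*}
2\int_0^b\!\!\int\abs{\Ric_i}^2\,d\nu_i\,d\tau\leq\Sc_i(p,0)-\inf\Sc_i\to0.
\end{equation*}
Together with (E1), this shows that $S_i:=\nabla^2f_i-\frac{g_i}{2\tau}$ satisfies
\begin{equation}\label{eq.defect}
\int\big(\abs{\Ric_i}^2+\abs{S_i}^2\big)\,d\nu_i\to0
\end{equation}
in $L^1_{\rm loc}(0,\infty)$ as a function of $\tau$. Along a subsequence it holds for almost every $\tau$, and after a fixed rescaling we may assume that it holds at $\tau=1$. By (E3) and Step 1, $f_i\geq-C$ for $\tau\leq2$.

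\emph{Step 3: The kernel near $p$.} By \eqref{eq.flat}, $\abs{\Rm_i}(\cdot,-\tau)\to0$ on $B_{g_i(-\tau)}(p,\rho\sqrt\tau)$, locally uniformly in $\tau>0$. By (E3) and \cite{cgt}, the injectivity radius of $g_i(-1)$ at $p$ is at least $2\eta$, for a fixed $\eta\in(0,\rho/2)$. In normal coordinates for $g_i(-1)$, distance distortion and Shi's estimates show that the flows converge locally smoothly to the Euclidean metric on
\begin{equation*}
\Omega:=\{\abs x<\eta\sqrt\tau,\ 0<\tau<2\}.
\end{equation*}
The $u_i$ are locally uniformly bounded, so they subconverge smoothly on $\Omega$. By \eqref{eq.fp} and the strong maximum principle, the limit is positive. Hence $f_i\to f$ smoothly, with $f(0,\tau)\leq0$.

By \eqref{eq.defect}, $f=\frac{\abs x^2}{4\tau}+\langle\beta(\tau),x\rangle+\gamma(\tau)$. The conjugate heat equation becomes $\partial_\tau f=-\abs{\nabla f}^2$, so $\beta'=-\beta/\tau$ and $\gamma'=-\abs\beta^2$. Thus $\beta=\beta_0/\tau$ and $\gamma=c'+\abs{\beta_0}^2/\tau$ for constants $\beta_0$ and $c'$. Since $\gamma\leq0$ as $\tau\searrow0$, we get $\beta_0=0$, that is,
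\begin{equation}\label{eq.gauss}
f=\frac{\abs x^2}{4\tau}+c'\quad\text{on }\Omega.
\end{equation}

\emph{Step 4: The contradiction.} We work at $\tau=1$ and put $h_i:=f_i-\abs{\nabla f_i}^2$. By \eqref{eq.defect}, $\int\abs{\nabla f_i}^2d\nu_i=\int\Delta f_i\,d\nu_i\to\frac n2$, and therefore
\begin{equation*}
\int h_i\,d\nu_i=\cW_i(1)+n-\int\big(2\abs{\nabla f_i}^2+\Sc_i\big)\,d\nu_i\to c.
\end{equation*}
As $\nabla h_i=-2S_i(\nabla f_i,\cdot)$, Cauchy--Schwarz and (E4) give $\int\abs{h_i-c}\,d\nu_i\to0$. Comparing with \eqref{eq.gauss}, we see that $c'=c$.

For $\theta\geq0$ let $Z_i(\theta):=\int e^{-\theta(f_i-c)}d\nu_i$. Recall that $f_i\geq-C$. Integrating by parts, we obtain, locally uniformly in $\theta$,
\begin{align*}
-(1+\theta)Z_i'&=(1+\theta)\int\abs{\nabla f_i}^2e^{-\theta(f_i-c)}d\nu_i+o(1)\\
&=\int\Delta f_i\,e^{-\theta(f_i-c)}d\nu_i+o(1)=\frac n2Z_i+o(1).
\end{align*}
Since $Z_i(0)=1$, it follows that $Z_i(\theta)\to(1+\theta)^{-n/2}$. Keeping only the contribution of $\{\abs x<\eta\}$ to $Z_i$, and using \eqref{eq.gauss}, we find
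\begin{equation*}
1\geq e^{-c}\Big(\frac{1+\theta}{4\pi}\Big)^{n/2}\int_{\abs x<\eta}e^{-(1+\theta)\abs x^2/4}\,dx.
\end{equation*}
Letting $\theta\to\infty$ gives $c\geq0$, which contradicts $c\leq-\e_n$.
\end{proof}

Lemma \ref{lem.small} and Proposition \ref{prop.reg} together prove Part i) of Theorem \ref{thm.radius}.

\subsection{An Incomplete Example}

We drain the area of a flat disc through its boundary. Solutions with prescribed flux are familiar from the theory of logarithmic diffusion, see \cite{rve}.

\begin{proof}[Proof of Theorem \ref{thm.radius}, Part ii)]
Choose a smooth concave function $V\colon[0,T)\to(0,\pi]$ which equals $\pi$ near $0$ and $1/\abs{\log(T-t)}$ near $T$. On the closed unit disc, with radial coordinate $\xi$, solve
\begin{equation*}
\partial_tw=e^{-w}\Delta w,\qquad\partial_\xi w|_{\xi=1}=\frac{V'}{2\pi},\qquad w(\cdot,0)=0.
\end{equation*}
A smooth radial solution exists as long as $w$ and $\nabla w$ stay bounded \cite[Chapter V]{lsu}. The metrics $g=e^w\abs{dx}^2$ form a Ricci flow with $\Sc=-\partial_tw$, area $V$ and $\int\Sc\,d\mu=\abs{V'}$.

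On the boundary, $\partial_\xi\Sc=-V''/2\pi\geq0$. The maximum principle for $\partial_t\Sc=\Delta_g\Sc+\Sc^2$ gives $\Sc\geq0$, and hence $w\leq0$. The function $y=\xi\,\partial_\xi\Sc$ satisfies
\begin{equation*}
\partial_ty=\xi\,\partial_\xi\big(e^{-w}\xi^{-1}\partial_\xi y\big)+2\Sc y,
\end{equation*}
and is nonnegative at $\xi=0$, at $\xi=1$ and at $t=0$. So $y\geq0$, and $\Sc$ is radially nondecreasing. If $v(\xi,t)$ is the $g(t)$-area of $D_\xi=\{\abs x<\xi\}$, it follows that
\begin{equation}\label{eq.example}
0\leq-\partial_tv=-2\pi\xi\,\partial_\xi w=\int_{D_\xi}\Sc\,d\mu\leq\frac{\abs{V'}}V\,v,\qquad\quad(V-v)\Sc\leq\abs{V'}.
\end{equation}
Since $v\leq\pi\xi^2$, we have $\abs{\nabla w}\leq\abs{V'}/2V$. Also $\max w\geq\log(V/\pi)$. The solution therefore exists on $[0,T)$, and its restriction to the open disc satisfies \eqref{eq.bdd}.

The area of every neighbourhood of the centre $p$ tends to zero, so $p\in\Sigma$. In particular $L^{\Rm}(p,r)=\infty$ for $r\geq1$, because the cylinders then reach the time $T$.

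Now fix $r<1$ and let $t$ be close to $T$. Since $\Sc\geq0$, the ball $B_{g(t)}(p,r\sqrt{T-t})$ has area at most $\pi(T-t)=o(V(t))$, and so it is a disc $D_\xi$ with $\xi<1$. We claim that $v(\xi,s)\leq V(s)/2$ whenever $\abs{s-t}<r^2(T-t)$. For $s\leq t$ this holds because $v/V$ is nondecreasing in time by \eqref{eq.example}. For $s\geq t$ it holds because $v$ is nonincreasing and $T-s\geq(1-r^2)(T-t)$. The last inequality in \eqref{eq.example} now gives
\begin{equation*}
0\leq\Sc(\cdot,s)\leq\frac{2\abs{V'(s)}}{V(s)}=\frac2{(T-s)\abs{\log(T-s)}}\quad\text{on }D_\xi.
\end{equation*}
Hence $L^{\Rm}(p,r)=0$.
\end{proof}

\section{Bounded Scalar Curvature Ricci Flows}\label{sec.scalar}

\begin{proof}[Proof of Corollary \ref{cor.scalar}]
As $\Sc$ is bounded, the measures $\mu_{g(t)}$ are uniformly equivalent. Integrating the identity $\frac d{dt}\int\Sc\,d\mu=\int(2\abs{\Ric}^2-\Sc^2)\,d\mu$ in time, we obtain
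\begin{equation*}
\int_M\int_0^T\abs{\Ric}^2(q,t)\,dt\,d\mu_{g(0)}(q)<\infty.
\end{equation*}
If $q\in\Sigma\cap G_\delta$, then Theorem \ref{thm.main} gives $\abs{\Ric}(q,t)>\delta/(T-t)$ for $t\geq t_1$, so the inner integral diverges. Such points therefore form a null set.
\end{proof}

\end{document}
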